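\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\fgc}{\textsc{FairGreedyCapture}}
\newcommand{\E}{\mathbb{E}}

\title{Fair and Proportional Sortition via Double Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lottery for a citizens' panel should give everyone the same chance of a seat, and every panel it can draw should represent the population proportionally. Ebadian and Micha proved that these goals are compatible in any metric space: their algorithm \fgc{} is fair and in the ex post $6$-$q$-core for all $q$ simultaneously. We give a simpler proof of this theorem. It bounds the size of one set around each individual and adds up the bounds. We also replace the Birkhoff decomposition by filling in a table, so the proof uses no outside result. The argument lowers the factor from $6$ to $4$, which is tight for this algorithm. The same count puts uniform selection in the ex ante $2$-$q$-core, matching the known lower bound.
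\end{abstract}

\section{Introduction}

Sortition chooses a panel of $k$ representatives by lot from a population of $n$ individuals. Two requirements are usually placed on the lottery.
\begin{enumerate}
\item \emph{Fairness}: every individual has probability $k/n$ of serving.
\item \emph{Proportional representation}: every group is represented as well as its share of the seats would allow.
\end{enumerate}
\citet{EM24} formalize the second requirement in a metric space, where an individual's cost is her distance to the $q$-th nearest panel member. A panel is in the $\alpha$-$q$-core if no group can use its share of the seats to lower all of its members' costs by a factor greater than $\alpha$. Their main result (Theorem~3 of their paper) says that one efficient algorithm, \fgc{}, is fair and returns only panels in the $6$-$q$-core, for all $q$ at once. We consider two questions:
\begin{enumerate}
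\item \emph{How little is needed to prove this theorem?}
\item \emph{Does the simple argument give the right constant?}
\end{enumerate}

\subsection{Our Approach}

\paragraph{Counting in Place of Coalition Analysis.}
Earlier proofs assume that some coalition deviates. They extract a cohesive part of it and then look inside that part for a member who gains too little. We never examine a coalition. Given the selected panel, we attach to each individual $p$ the set of people who are more than three times closer to $p$ than her $q$-th representative is. The greedy rule keeps every such set smaller than $qn/k$. Anyone who gains a factor greater than $4$ from another panel $P'$ lies in the sets of $q$ different members of $P'$. Hence fewer than $|P'|\,n/k$ people gain that much.

\paragraph{A Table in Place of a Decomposition.}
The algorithm first assigns the seats fractionally and then has to round this assignment. Each greedy round leaves at most one of the people it uses with weight to spare. If we process the rounds backwards, only that one person needs any care.

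\subsection{Our Contribution}

In Section~\ref{sec:post}, we prove that \fgc{} is fair and in the ex post $4$-$q$-core for every $q$. This contains the theorem of \citet{EM24}: the algorithm is theirs, it is not told $q$, and no divisibility between $n$ and $k$ is assumed. The proof needs no partition of a coalition, no case distinction, no optimization of ratios and no matching theorem.

The remaining results are by-products, and the main proof does not depend on them. In Section~\ref{sec:ante}, we show that uniform selection is in the ex ante $2$-$q$-core. This closes the gap between the bounds $2$ and $4$ of \citet{EM24}. In Appendix~\ref{app:tight}, we show that the factor $4$ for \fgc{} is tight whenever $2\le q\le k-1$.

\subsection{Related Work}

The core in metric spaces and the greedy capture rule are due to \citet{CFLM19}. The $q$-cost comes from \citet{CSV22} and was brought to sortition by \citet{EKMPS22}. The ex ante core is due to \citet{CJMW20}.

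\citet{EM24} prove their theorem by partitioning the deviating coalition iteratively, according to overlaps among its members' $q$ favorite alternatives. They then study a ball around an extremal member of a large part. Our Lemma~\ref{lem:small} is their argument about the opened balls, applied around a member of the alternative panel instead. \citet{KM26} observe that their reasoning also yields a constant number of diameters within which every large group has its share of representatives.

The closest earlier simplification is by \citet{KP24}. They show that a metric form of proportional justified representation implies the $5$-$q$-core. They also obtain the factor $(3+\sqrt{17})/2\approx3.56$ for the variant of \fgc{} that receives $q$ as input. That constant is smaller than ours, but it uses a separate lottery for each $q$, and it comes from balancing the gains of two coalition members. Lemma~\ref{lem:count} builds on two of their ideas. The first is to let each deviating individual mark her $q$ favorite alternatives, which they combine with the pigeonhole principle to find a cohesive subgroup. The second is their proof, for $q=1$, that $\beta$-individual fairness in the sense of \citet{JKL20} implies the $(1+\beta)$-core when the candidates are the individuals themselves. We merge the two into one inequality that holds for every pair of panels, and so can also be averaged over a lottery.

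The existence of the table in Lemma~\ref{lem:table} also follows from the edge-coloring theorem of \citet{K16}. Our direct construction is the familiar device of coloring a forest one vertex at a time. Finally, \citet{CDO26} use Scarf's theorem to obtain the optimal factor $2$ for $q=1$ when fairness is not required.

\section{Preliminaries}

The population is $[n]=\{1,\dots,n\}$, and $1\le q\le k\le n$. The distance $d$ is a metric on $[n]$, except that distinct individuals may be at distance zero. We write $B(p,r)=\{i\in[n]:d(i,p)\le r\}$. A \emph{panel} is a subset of $[n]$, and the \emph{$q$-cost} $c_q(i,P)$ is the distance from $i$ to her $q$-th nearest member of $P$. We consider only panels with at least $q$ members, since no other panel offers a finite $q$-cost.

\paragraph{Fairness.}
A \emph{selection algorithm} draws a random panel $P$ of size $k$. It is \emph{fair} if $\Pr[i\in P]=k/n$ for all $i\in[n]$.

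\paragraph{Core.}
For panels $P,P'$ and $\alpha\ge1$, let
\[
V_q(P,P',\alpha)=\bigl|\{i\in[n]:c_q(i,P)>\alpha\, c_q(i,P')\}\bigr|.
\]
A selection algorithm is in the \emph{ex post $\alpha$-$q$-core} if $V_q(P,P',\alpha)<|P'|\,n/k$ for every $P$ that it draws with positive probability and every $P'$. It is in the \emph{ex ante $\alpha$-$q$-core} if $\E[V_q(P,P',\alpha)]<|P'|\,n/k$ for every $P'$. Both properties become weaker as $\alpha$ grows.

\section{Fairness and Ex Post Core}\label{sec:post}

\begin{algorithm}[t]
\caption{$\fgc_k$ \citep{EM24}}\label{alg:fgc}
Give every $i\in[n]$ the weight $y_i\gets k/n$, and set $X\gets 0\in\mathbb{R}^{k\times n}$\;
\For{$j=1,\dots,k$}{
  Among all balls $B(p,r)$, $p\in[n]$, whose current weight is at least $1$, let $B_j$ be one of smallest radius\;
  \While{$\sum_{i'}X_{j,i'}<1$}{
    Pick $i\in B_j$ with $y_i>0$\;
    $X_{j,i}\gets\min\{y_i,\,1-\sum_{i'}X_{j,i'}\}$ and $y_i\gets y_i-X_{j,i}$\;
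  }
}
Draw distinct individuals $s_1,\dots,s_k$ such that $\Pr[s_j=i]=X_{j,i}$ for all $j,i$\;
\Return{$P=\{s_1,\dots,s_k\}$}
\end{algorithm}

Algorithm~\ref{alg:fgc} restates \fgc{}. The total weight starts at $k$, and each round removes one unit. So every round finds a ball, and no weight is left at the end. Thus $\sum_iX_{j,i}=1$ for each round $j$, and $\sum_jX_{j,i}=k/n$ for each individual $i$. The member $s_j$ always lies in $B_j$. The rounds take polynomial time, because only pairwise distances need to be tried as radii.

\paragraph{Drawing the panel.}
\citet{EM24} carry out the final draw by padding $X$ to a bistochastic matrix and applying the theorem of \citet{B46}. Our analysis applies to any implementation of the draw, including theirs. The following one is elementary.

\begin{lemma}\label{lem:table}
The draw can be made by choosing uniformly from a list of $n$ panels, computable in polynomial time.
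\end{lemma}
\begin{proof}
All weights stay multiples of $1/n$. We build a table with $n$ rows and $k$ columns in which column $j$ contains $i$ exactly $nX_{j,i}$ times and no row contains anyone twice. A uniformly random row is then the required $(s_1,\dots,s_k)$.

Fill the columns in the order $k,k-1,\dots,1$. Everyone picked in round $j$, except possibly the last pick $u$, was left with no weight and so is absent from the columns already filled. Since $u$ is due only $k\le n$ cells in the whole table, enough rows are still free of $u$ to hold her entries in column $j$. Place her there, and place the others in the remaining cells of the column in any order.
\end{proof}

\paragraph{Counting those who gain.}
Fix $q$. For a panel $P$, an individual $p$ and $\beta>0$, define
\[
G_\beta(p,P)=\{i\in[n]:\beta\, d(i,p)<c_q(p,P)\}.
\]
The theorem rests on two facts about these sets. The first is that the algorithm keeps them small.

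\begin{lemma}\label{lem:small}
If $\fgc_k$ returns $P$, then $|G_3(p,P)|<qn/k$ for every $p\in[n]$.
\end{lemma}
\begin{proof}
Suppose that $G=G_3(p,P)$ has at least $qn/k$ members, so that its initial weight is at least $q$. Let $r=\max_{i\in G}d(i,p)$. Then $G\subseteq B(p,r)$ and $3r<c_q(p,P)$.

Each round removes one unit, so at least $q$ rounds take weight from $G$. Let $j$ be any of the first $q$ of them. When round $j$ starts, $G$ still has weight at least $1$, so $B_j$ has radius at most $r$. As $B_j$ contains both $s_j$ and a point of $G$, we get $d(p,s_j)\le r+2r$. Hence $q$ members of $P$ lie within $3r$ of $p$, contradicting $3r<c_q(p,P)$.
\end{proof}

The second fact holds for arbitrary panels.

\begin{lemma}\label{lem:count}
For all panels $P,P'$ and all $\beta>0$,
\[
q\cdot V_q(P,P',1+\beta)\le\sum_{p\in P'}|G_\beta(p,P)|.
\]
\end{lemma}
\begin{proof}
Let $c_q(i,P)>(1+\beta)\,c_q(i,P')$, and let $p$ be any of the $q$ members of $P'$ nearest to $i$. Then
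\[
(1+\beta)\,d(i,p)\le(1+\beta)\,c_q(i,P')<c_q(i,P)\le d(i,p)+c_q(p,P),
\]
where the last step is the triangle inequality for the $q$ members of $P$ nearest to $p$. So $i\in G_\beta(p,P)$, and the sum counts $i$ at least $q$ times.
\end{proof}

\begin{theorem}\label{thm:main}
$\fgc_k$ is fair, and for every $q\in[k]$ it is in the ex post $4$-$q$-core. In particular, it is in the ex post $6$-$q$-core.
\end{theorem}
\begin{proof}
The $s_j$ are distinct, so $|P|=k$ and $\Pr[i\in P]=\sum_jX_{j,i}=k/n$. For any returned $P$ and any $P'$, Lemmas~\ref{lem:count} and~\ref{lem:small} give
\[
V_q(P,P',4)\le\frac1q\sum_{p\in P'}|G_3(p,P)|<|P'|\cdot\frac nk.\qedhere
\]
\end{proof}

Only Lemma~\ref{lem:table} uses the way in which a unit of weight is collected inside $B_j$. So Theorem~\ref{thm:main} also covers the freer version described by \citet{EM24}, which collects the unit in arbitrary proportions and then applies Birkhoff's theorem.

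\section{Uniform Selection and Ex Ante Core}\label{sec:ante}

Uniform selection draws each panel of size $k$ with equal probability. To analyze it, we take expectations in Lemma~\ref{lem:count} with $\beta=1$.

\begin{theorem}\label{thm:ante}
For every $q\in[k]$, uniform selection is in the ex ante $2$-$q$-core.
\end{theorem}
\begin{proof}
Fix $p$ and list the population by distance from $p$, breaking ties in advance. Everyone in $G_1(p,P)$ comes before the $q$-th panel member in this list. The panel cuts the $n-k$ non-members into $k+1$ gaps, possibly empty. Panels correspond bijectively to vectors of $k+1$ nonnegative gap lengths with sum $n-k$, so by symmetry each gap has expected length $(n-k)/(k+1)$. The $q$-th member is preceded by $q-1$ members and $q$ gaps. Therefore
\[
\E\,|G_1(p,P)|\le q-1+q\,\frac{n-k}{k+1}<q+q\,\frac{n-k}{k}=\frac{qn}{k}.
\]
Lemma~\ref{lem:count} now gives $\E[V_q(P,P',2)]<|P'|\,n/k$ for every $P'$.
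\end{proof}

For $q<k$ and $n\ge2k^2/(k-q)$, \citet[Theorem~5]{EM24} give an instance on which no fair algorithm is in the ex ante $\alpha$-$q$-core for any $\alpha<2$. In that range, uniform selection therefore has the best worst-case ex ante factor among all fair algorithms.

\section{Discussion}

Both guarantees come from Lemma~\ref{lem:count}. A lottery achieves the factor $1+\beta$ whenever the sets $G_\beta(p,P)$ have fewer than $qn/k$ members. If this holds for every draw, the guarantee is ex post. If it holds on average, the guarantee is ex ante.

The best ex post factor that one fair lottery can achieve for all $q$ remains open, and lies between $2$ and $4$. By Appendix~\ref{app:tight}, going below $4$ requires a new algorithm, or at least a more careful choice of the final draw.

\appendix

\section{The Factor 4 Is Tight for \fgc{}}\label{app:tight}

\begin{proposition}
Let $2\le q\le k-1$ and $1\le\alpha<4$. There is an instance on the real line, and a valid implementation of the final draw, for which $\fgc_k$ is not in the ex post $\alpha$-$q$-core.
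\end{proposition}
\begin{proof}
Choose $h\in(0,1)$ with $2+2h>\alpha$, and place $n=5k$ individuals as follows.
\begin{center}
\begin{tabular}{l|ccccc}
location & $0$ & $\pm1$ & $\pm(1+h)$ & $\pm(1+2h)$ & $10$\\ \hline
individuals & $5q-6$ & $3$ each & $1$ each & $1$ each & $5(k-q)-4$
\end{tabular}
\end{center}
Every weight is $1/5$, so each round removes a group of five whole individuals.

First, $q-2$ rounds at $0$ and $k-q-1$ rounds at $10$ use balls of radius zero. They leave four individuals at $0$ and one at $10$. Now no location has weight $1$, and distinct locations are at least $h$ apart. The next two rounds therefore use the balls of radius $h$ around $\pm(1+h)$, which are the only balls of that radius with five remaining individuals. The last round takes the four individuals at $0$ and the one at $10$.

The $k$ groups are disjoint, so choosing one member uniformly and independently from each is a valid draw. With positive probability, the resulting panel $P$ has $q-2$ members at $0$, one at each of $\pm(1+2h)$, and $k-q$ at $10$. (A Birkhoff decomposition can also return $P$, since it may begin with any permutation supported on positive entries.)

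Let $P'$ consist of $q$ individuals at $0$, which is possible because $5q-6\ge q$. Moving from $P$ to $P'$ lowers the $q$-cost at $0$ from $1+2h$ to $0$, and the $q$-cost at $\pm1$ from $2+2h$ to $1$. Hence $V_q(P,P',\alpha)\ge(5q-6)+6=|P'|\,n/k$.
\end{proof}

\end{document}
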